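\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\cA}{\mathscr A}
\newcommand{\cL}{\mathscr L}
\newcommand{\cT}{\mathscr T}
\newcommand{\cI}{\mathscr I}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pref}{pref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{The critical length of memory for\\ Variable Length Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how long the contexts of a Variable Length Markov Chain must be for several stationary probability measures to coexist. Suppose that there are two letters and that all transition probabilities are at least $\eps$. Let $c_\eps$ be the inverse of $(1-2\eps)\log\frac{1-\eps}{\eps}$. If the length of the context, truncated at $n$, has mean at most $c\log n$ for infinitely many $n$, with $c<c_\eps$, then the stationary measure is unique and Bernoulli, whatever the shape of the context tree. The constant is exact: at $c_\eps$ itself, a tree with a single infinite branch carries two stationary measures. We treat every finite alphabet, and also find the exact thresholds for chains that are merely non-null and for the mean square variations of a $g$-function.
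\end{abstract}

\tableofcontents

\section{Introduction}

A random sequence of letters can be specified by saying how the next letter is drawn once the past is known. In the context tree models of \citet{Ri}, only a suffix of the past has to be read. This suffix is the \emph{context}, and its length depends on the past itself. The resulting Variable Length Markov Chains (VLMC) are used in data compression, in statistics and as increments of persistent random walks. When the contexts are unbounded, the first thing to decide is whether the transition probabilities single out one stationary regime.

\vskip 5pt
VLMC belong to the chains with complete connections of \citet{DF} and \citet{Ha}, whose stationary measures are known as $g$-measures. For a continuous positive $g$, uniqueness may fail \citep{BK}. It holds when the variations of $g$ decay fast enough, see \citet{Be}, \citet{JO}, \citet{JOP12} and \citet{BCJO}. The last paper reaches variations of order $n^{-1/2}$, an exponent that cannot be improved \citep{BHS}. These conditions take the worst case over all pasts, so they do not apply to a VLMC which is discontinuous at an infinite branch of its tree.

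Criteria adapted to trees were found by \citet{Ga}, \citet{GP} and \citet{FGP}. They restrict the growth of the tree, or require a series of squared local variations to converge, in the spirit of \citet{JOP07} and \citet{GGT}. By a different route, \citet{CCPP} and \citet{CCNPP} identify the stationary measures with fixed vectors of a countable matrix and deduce that a shift-stable tree carries at most one of them. They leave uniqueness open for general trees. To our knowledge, the boundary between uniqueness and non-uniqueness for VLMC has not been located.

\vskip 5pt
We locate it here in terms of the length $\ell$ of the context. The heuristic is as follows. Run the chain from time $0$, and say that a \emph{recall} occurs whenever the current context reaches into the initial past. Under a stationary measure $\pi$, the number $R_n$ of recalls during the first $n$ steps has mean
\[
\EE_\pi R_n=\sum_{j<n}\pi(\ell>j)=\int\min(\ell,n)\,d\pi .
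\]
Suppose that there is a second stationary measure $\pi'$, and start from a past that is typical for $\pi'$. The chain can imitate $\pi$ at no cost, except at the recalls. If there are $d$ letters and all transition probabilities are at least $\eps$, each recall costs on average at most
\begin{equation}\label{eq:D}
D_\eps=(1-d\eps)\log\frac{1-(d-1)\eps}{\eps}
\end{equation}
in logarithmic likelihood. An imitation of length $n$ therefore has probability at least $e^{-D_\eps R_n}$, roughly. But distinct imitations occupy disjoint stretches of time, so their mean length is finite. This forces $D_\eps R_n$ to be at least about $\log n$. Our main result is that this bound is correct and is attained.

\begin{theo*}
Let the alphabet have $d\geq2$ letters, let $0<\eps<1/d$ and put $c_\eps=1/D_\eps$.

\vskip 3pt
(i) Let $\pi$ be a stationary probability measure of a VLMC whose transition probabilities are all at least $\eps$. If
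\[
\liminf_{n\to\infty}\ \frac1{\log n}\sum_{j<n}\pi(\ell>j)<c_\eps,
\]
then $\pi$ is the only stationary probability measure, and the stationary sequence of letters is isomorphic to a Bernoulli shift.

\vskip 3pt
(ii) There is a VLMC whose transition probabilities are all at least $\eps$, whose tree has a single infinite branch, and which has two distinct ergodic stationary measures $\pi^+$, $\pi^-$ with
\[
\lim_{n\to\infty}\ \frac1{\log n}\sum_{j<n}\pi^\pm(\ell>j)=c_\eps .
\]
\end{theo*}

Uniqueness thus persists for contexts of infinite mean length, for instance when $\pi(\ell>n)\leq c/n$ for large $n$, with $c<c_\eps$. Two more thresholds come out of the same proofs. If the transition probabilities are only assumed to be positive, a finite mean length gives uniqueness, and no rate of divergence of $\EE_\pi R_n$, however slow, does. For general $g$-functions bounded away from $0$, the series of mean square variations of $\log g$ may diverge like $c\log n$ for any $c<2$, but not for $c=2$. The tree in (ii) is totally non-stable, so it also contradicts Conjecture~1 of \citet{CCPP}.

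\vskip 5pt
Section~\ref{sec:def} contains the definitions. In Section~\ref{sec:general}, the heuristic becomes a general fact: the likelihood ratios between two distinct ergodic measures are almost surely \emph{summable} (Theorem~\ref{th:sum}). Part (i), with the Bernoulli property, is obtained from Theorem~\ref{th:main}. Its proof uses the block coupling of \citet{JOP12} and \citet{BCJO}. We add an estimate in the mean and a contraction argument, in which the blocks where the coupling fails are handled by the method of \citet{Ma}.

Part (ii) is proved in Section~\ref{sec:critical}. As in \citet{BK}, a sign is passed down a hierarchy of scales, and as in \citet{BHS} the scales are marked by rare words. A majority over a fixed window would miss the constant. Instead, each context is the outcome of a sequential test in the sense of \citet{Wa}, run backwards in time. It is for the same reason that $D_\eps$ governs variable-length codes with feedback \citep{Bu}. Section~\ref{sec:cases} treats particular cases and Section~\ref{sec:open} says what is left open.

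\section{Definitions}\label{sec:def}

\subsection{VLMC}

We follow the notation of \citet{CCPP}. The alphabet $\cA$ has $d\geq2$ letters, two of which are called $0$ and $1$. The set of left-infinite words, or \emph{pasts}, is $\cL$, and $\cL w$ is the set of pasts ending with the finite word $w$. A bar denotes the mirror image. Logarithms are natural.

A \emph{context tree} $\cT$ is a rooted tree labelled by words, in which each node has $0$ or $d$ children and which has at most countably many infinite branches. Its leaves and infinite branches are the \emph{contexts}. The set of its internal nodes is $\cI$. A right-infinite or non-internal word $r$ has exactly one prefix $\pref(r)$ which is a context. Given a probability $q_c$ on $\cA$ for each context $c$, put
\[
g(\alpha|x)=q_{\pref(\overline x)}(\alpha),\qquad \ell(x)=|\pref(\overline x)|\qquad(x\in\cL,\ \alpha\in\cA).
\]
The VLMC is the Markov chain $U_n=U_0X_1\cdots X_n$ on $\cL$ in which $X_{n+1}$ has conditional law $g(\cdot|U_n)$. The same definition makes sense for any measurable family of probabilities $g(\cdot|x)$, which we call a \emph{kernel}. A kernel is \emph{non-null} if $g>0$ and \emph{$\eps$-non-null} if $g\geq\eps$. It is \emph{strongly non-null} if it is $\eps$-non-null for some $\eps>0$.

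We write $\PP_x$ and $\PP_\pi$ for the law of the chain when $U_0=x$ and when $U_0$ has law $\pi$. The law of $X_1\cdots X_n$ under $\PP_x$ is $\PP_x^n$, and $\PP_x(w)$ is the probability that $X_1X_2\cdots$ begins with $w$.

A probability $\pi$ on $\cL$ is \emph{stationary} if it is invariant for the chain. Writing $U_0=\cdots X_{-1}X_0$, the sequence $(X_t)_{t\in\mathbb Z}$ is then stationary under $\PP_\pi$. We call $\pi$ \emph{ergodic} if this sequence is ergodic, and \emph{Bernoulli} if it is isomorphic to a Bernoulli shift. Shift-invariant events coincide almost surely with events of the past. Hence almost every ergodic component of a stationary measure is stationary for the same kernel.

\begin{rem}\label{rem:stat}
A probability $\pi$ with $\pi(\ell=\infty)=0$ is stationary for a VLMC as soon as
\begin{equation}\label{eq:stat}
\pi(\cL w\alpha)=q_{\pref(\overline w)}(\alpha)\,\pi(\cL w)\qquad\text{whenever }\overline w\notin\cI .
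\end{equation}
Indeed, summing over finite contexts gives $\pi(\cL w\alpha)\geq\int_{\cL w}g(\alpha|x)\,d\pi(x)$ for every $w$. Both sides add up to $1$ over the words $w\alpha$ of a given length, so they are equal. In particular, a strongly non-null VLMC has a stationary measure, as is well known. Any limit point of the Ces\`aro means of the laws of $U_n$ satisfies \eqref{eq:stat} and has no atom, so it does not charge the infinite contexts.
\end{rem}

\subsection{Recalls and divergence}

\begin{defi}[recalls]
A \emph{recall} of a VLMC is a time $j\geq0$ such that $\ell(U_j)>j$, that is, such that $\overline{X_1\cdots X_j}\in\cI$. The number of recalls $j<n$ is denoted by $R_n$.
\end{defi}

Let $H(p|p')=\sum_\alpha p(\alpha)\log(p(\alpha)/p'(\alpha))$ be the Kullback--Leibler divergence. We use two bounds on it. First, if $p,p'\geq\eps$, then $H(p|p')\leq D_\eps$. Indeed $H$ is jointly convex, and $D_\eps$ is its value at two distinct vertices of the simplex $\{p\geq\eps\}$. Second,
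\begin{equation}\label{eq:hoeff}
H(p|p')\leq b^2/8\quad\text{if $\log(p/p')$ takes its values in an interval of length $b$.}
\end{equation}
This is Hoeffding's lemma applied to $\sum_\alpha p(\alpha)e^{-\log(p(\alpha)/p'(\alpha))}=1$.

\begin{defi}[divergence from a reference law]
A \emph{reference law} is any law $\nu$ of a sequence $X_1X_2\cdots$ of letters. Let $\nu(\cdot|w)$ be the law of the next letter given that the sequence begins with $w$. For a kernel $g$, put
\[
\delta(w)=\sup_{y\in\cL}H\big(\nu(\cdot|w)\,\big|\,g(\cdot|yw)\big),\qquad
\Delta_n=\sum_{j=0}^{n-1}\delta(X_1\cdots X_j).
\]
The \emph{local variation} of $\log g$ at $w$ is
\[
v(w)=\sup_{x,y\in\cL}\ \max_{\alpha\in\cA}\ \log\frac{g(\alpha|xw)}{g(\alpha|yw)} .
\]
\end{defi}

The main case is $\nu=\PP_\pi$, for an initial law $\pi$ which need not be stationary. Then $\nu(\cdot|w)$ is an average of the $g(\cdot|xw)$. For a VLMC, these all coincide when $\overline w\notin\cI$. The two bounds above give, for $\nu=\PP_\pi$,
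\begin{equation}\label{eq:compare}
\Delta_n\leq D_\eps R_n\ \text{ for an $\eps$-non-null VLMC},\qquad
\delta(w)\leq\tfrac12v(w)^2\ \text{ for any non-null kernel}.
\end{equation}

\begin{defi}[transport cost]
For two laws $\theta,\theta'$ on $\cA^n$, let $W(\theta,\theta')$ be the smallest mean number of differing letters in a coupling of $\theta$ and $\theta'$. Put
\[
\phi(n)=\sup_{x,y\in\cL}W(\PP_x^n,\PP_y^n),\qquad \rho=\lim_{n\to\infty}\frac{\phi(n)}n .
\]
\end{defi}

The limit exists because $\phi$ is subadditive: one may couple the first $n$ letters, and then the following ones from the pasts just obtained.

\section{Results for a general context tree}\label{sec:general}

The shape of the tree plays no role in this section, and both theorems hold for general kernels.

\subsection{Two key lemmas}

\begin{lem}\label{lem:mart}
Let $g$ be an $\eps$-non-null kernel. There is a constant $C$, depending only on $\eps$, such that for every reference law $\nu$ and every past $y$,
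\[
\log\frac{\nu(X_1\cdots X_n)}{\PP_y(X_1\cdots X_n)}=\Gamma^y_n+M^y_n\qquad\nu\text{-almost surely},
\]
where $\Gamma_0^y=M_0^y=0$, $\ \Gamma^y_{n+1}-\Gamma^y_n\leq\Delta_{n+1}-\Delta_n$, and $M^y$ is a $\nu$-martingale whose increment $M^y_{n+1}-M^y_n$ has conditional variance at most $C(\Delta_{n+1}-\Delta_n)$.
\end{lem}

\begin{proof}
Take the Doob decomposition. Given $X_1\cdots X_n=w$, put $p=\nu(\cdot|w)$ and $p'=g(\cdot|yw)$. The next increment is $\log(p/p')$ evaluated at a letter of law $p$. Its mean is $H(p|p')\leq\delta(w)$. The function $u\log^2u/(u\log u-u+1)$ extends continuously to $[0,1/\eps]$; let $C$ be its maximum there. Taking $u=p(\alpha)/p'(\alpha)$ and summing against $p'$ gives $\sum_\alpha p(\alpha)\log^2(p(\alpha)/p'(\alpha))\leq C\,H(p|p')$.
\end{proof}

The second lemma says that a bounded change of density does not raise the transport cost per letter above $\rho$.

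\begin{lem}\label{lem:transport}
For every kernel and every $\eta>0$ there is $C_\eta<\infty$ with the following property. If $n\geq1$, $x,y\in\cL$, and $\theta\leq2\PP_x^n$, $\theta'\leq2\PP_y^n$ are probabilities on $\cA^n$, then
\[
W(\theta,\theta')\leq(\rho+\eta)n+C_\eta .
\]
\end{lem}

\begin{proof}
Fix $N$ with $\phi(N)\leq(\rho+\eta/2)N$. Cut the word into $h=\lfloor n/N\rfloor$ pieces of length $N$ and a remainder. Couple the conditional laws of the successive pieces optimally. If $w$ and $w'$ have been produced so far, the triangle inequality bounds the cost of the next piece by
\[
\phi(N)+N\big\|\theta(\cdot|w)-\PP^N_{xw}\big\|_{TV}+N\big\|\theta'(\cdot|w')-\PP^N_{yw'}\big\|_{TV}.
\]
By the chain rule, the mean values of $H(\theta(\cdot|w)|\PP^N_{xw})$ over the $h$ pieces add up to at most $H(\theta|\PP_x^n)\leq\log2$. By the inequalities of Pinsker and Cauchy--Schwarz, the mean total variation distances add up to at most $\sqrt h$. The same holds for $\theta'$. Hence
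\[
W(\theta,\theta')\leq h\phi(N)+2N\sqrt h+N\leq(\rho+\eta/2)n+2\sqrt{Nn}+N,
\]
which gives the claim.
\end{proof}

\subsection{Likelihood ratios are summable}

\begin{theo}\label{th:sum}
Let $\pi\neq\pi'$ be two ergodic stationary measures of a kernel. For $\pi'$-almost every past $y$,
\begin{equation}\label{eq:sum}
\sum_{n\geq1}\frac{\PP_y(X_1\cdots X_n)}{\PP_\pi(X_1\cdots X_n)}<\infty\qquad\PP_\pi\text{-almost surely}.
\end{equation}
\end{theo}

\begin{proof}
Some word, of length $h$ say, has different probabilities under $\pi$ and $\pi'$. A suitable affine function $f$ of its indicator has mean $1$ under $\pi$ and mean $-2$ under $\pi'$. Put $f_t=f(X_{t-h+1}\cdots X_t)$. For integers $b\geq1$, $s\in\mathbb Z$ and $n\geq0$, consider the events
\[
F_s=\Big\{\sum_{s-j<t\leq s}f_t\leq b-j\ \text{ for all }j\geq0\Big\},\qquad
G_{s,n}=\Big\{\sum_{s+h\leq t\leq s+j}f_t\geq-b\ \text{ for all }j\leq n\Big\}.
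\]
The first depends on $U_s$ only, the second on $X_{s+1},\dots,X_{s+n}$ only. Both increase with $b$. By the ergodic theorem, $\PP_{\pi'}(F_0)$ and $\PP_\pi(\bigcap_nG_{0,n})$ tend to $1$ as $b\to\infty$.

If $s<s'\leq0$ and both $G_{s,-s}$ and $F_{s'}$ occur, then
\[
-b-h\|f\|_\infty\leq\sum_{s<t\leq s'}f_t\leq b-(s'-s).
\]
So at most $2b+h\|f\|_\infty+1$ of the events $F_{-n}\cap G_{-n,n}$, $n\geq0$, occur together. By stationarity,
\[
\int_{F_0}\sum_{n\geq0}\PP_y(G_{0,n})\,d\pi'(y)=\sum_{n\geq0}\PP_{\pi'}(F_{-n}\cap G_{-n,n})<\infty .
\]
Thus, for $\pi'$-almost every $y$, the series $\sum_n\PP_y(G_{0,n})$ converges for all large $b$. This series bounds the $\PP_\pi$-integral of the sum in \eqref{eq:sum} over $\bigcap_nG_{0,n}$. Let $b\to\infty$.
\end{proof}

\begin{cor}\label{cor:as}
Suppose that a non-null VLMC has more than one stationary measure, and let $\pi$ be any of them.

(i) Under $\PP_\pi$ there are almost surely infinitely many recalls. In particular $\int\ell\,d\pi=\infty$.

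(ii) If the VLMC is $\eps$-non-null, then $\liminf_nR_n/\log n\geq c_\eps$, $\PP_\pi$-almost surely.
\end{cor}

\begin{proof}
By ergodic decomposition we may assume that $\pi$ is ergodic. There is another ergodic stationary measure, hence a past $y$ satisfying \eqref{eq:sum}. If there are finitely many recalls, the terms of that series are eventually constant and positive. This proves (i).

For (ii), apply Lemma~\ref{lem:mart} with $\nu=\PP_\pi$. Almost surely, a martingale with square integrable increments either converges or is negligible compared with the sum of its conditional variances. Hence, for every $\eta>0$, the sequence $M_n^y-\eta\Delta_n$ is almost surely bounded above. Then \eqref{eq:sum} gives $\sum_ne^{-(1+\eta)\Delta_n}<\infty$. The terms are non-increasing, so $ne^{-(1+\eta)\Delta_n}\to0$. Therefore $\liminf_n\Delta_n/\log n\geq1$, and \eqref{eq:compare} concludes.
\end{proof}

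\subsection{Main theorem}

A bound on the mean gives more than uniqueness: the chain forgets its initial past, uniformly over all pasts.

\begin{theo}\label{th:main}
Let $g$ be a strongly non-null kernel. Suppose that, for some reference law $\nu$,
\begin{equation}\label{eq:crit}
\liminf_{n\to\infty}\frac{\EE_\nu\Delta_n}{\log n}<1 .
\end{equation}
Then $\rho=0$. Consequently there is at most one stationary measure, and such a measure is Bernoulli.

In particular, an $\eps$-non-null VLMC has exactly one stationary measure, which is Bernoulli, as soon as $\liminf_n\EE_\pi R_n/\log n<c_\eps$ for one initial law $\pi$.
\end{theo}

The last statement contains part (i) of the theorem in the introduction. Since $\pi$ may be a Dirac mass, the condition can be tested without knowing any stationary measure.

\begin{proof}
Choose $\gamma\in(0,1)$ such that $\EE_\nu\Delta_n\leq\gamma\log n$ for infinitely many $n$. With $C$ from Lemma~\ref{lem:mart}, fix an integer $B\geq2$ so large that
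\[
\kappa:=(1-\gamma)\log B-\log2-2\sqrt{C\log B}>0 .
\]
Put $n_0=0$ and $n_i=B^i$ for $i\geq1$. \emph{Block} $i$ is the interval $(n_{i-1},n_i]$. Its length $\beta_i$ satisfies $\beta_1=B$ and $\beta_{i+1}\leq B\beta_i$.

\vskip 5pt\noindent
1) \emph{One round of coupling.} Fix $J\geq1$ and start two chains from pasts $x$ and $y$. At the beginning of a block, let $P$ and $P'$ be the laws of that block given the two current pasts. For each word $w$, with probability $\frac12\min(P(w),P'(w))$, write $w$ in both chains and call the block a success. The total probability $s$ of success is at most $1/2$. Otherwise the block is a failure. We then draw the two words from an optimal coupling of the laws
\[
\frac{P-\frac12\min(P,P')}{1-s}\leq2P\qquad\text{and}\qquad\frac{P'-\frac12\min(P,P')}{1-s}\leq2P' .
\]
The two words have laws $P$ and $P'$, as required. The round stops after the first failure, or after block $J$. Let $p_i$ be the probability that blocks $1,\dots,i$ are successes, with $p_0=1$.

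\vskip 5pt\noindent
2) \emph{Probability of complete success.} For $z\in\{x,y\}$, let $\Lambda^z_i$ be the increment of $\Gamma^z+M^z$ over block $i$. Summing over the common word, and keeping only the words charged by $\nu$, gives
\[
p_J\geq2^{-J}\,\EE_\nu\exp\Big(-\sum_{i=1}^J\max(\Lambda_i^x,\Lambda_i^y)\Big).
\]
Put $K_i=\EE_\nu(\Delta_{n_i}-\Delta_{n_{i-1}})$ and $K=K_1+\dots+K_J$. By Lemma~\ref{lem:mart},
\[
\max(\Lambda_i^x,\Lambda_i^y)\leq\Delta_{n_i}-\Delta_{n_{i-1}}+\big|M^x_{n_i}-M^x_{n_{i-1}}\big|+\big|M^y_{n_i}-M^y_{n_{i-1}}\big|,
\]
and the right side has mean at most $K_i+2\sqrt{CK_i}$. The inequalities of Jensen and Cauchy--Schwarz give
\[
\log p_J\geq-J\log2-K-2\sqrt{CJK}.
\]
If $\EE_\nu\Delta_n\leq\gamma\log n$ and $B^J\leq n<B^{J+1}$, then $K\leq\gamma(J+1)\log B$, so that
\[
\log(n_Jp_J)\geq(J+1)\kappa-\log B .
\]
This bound does not depend on $x$ and $y$, and holds for infinitely many $J$. Given $L\geq1$, we can therefore fix $J$ such that $n_Jp_J\geq L$ for all pairs of pasts.

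\vskip 5pt\noindent
3) \emph{Contraction.} The mean time spent in successful blocks is $\tau_{\rm s}=\sum_{i\leq J}p_i\beta_i\geq n_Jp_J\geq L$. The mean duration of the round is
\[
\tau=\sum_{i\leq J}p_{i-1}\beta_i\leq B+B\tau_{\rm s}\leq2B\tau_{\rm s}.
\]
The chains differ only in the failed block, if there is one. By Lemma~\ref{lem:transport}, the mean number of differing letters in the round is at most
\[
(\rho+\eta)(\tau-\tau_{\rm s})+C_\eta\leq\rho'\tau,\qquad\text{where }\ \rho'=(\rho+\eta)\Big(1-\frac1{2B}\Big)+\frac{C_\eta}L .
\]
Now perform rounds one after the other, each from the pasts produced by the previous one, as long as fewer than $n$ letters have been written. Given the joint history, each chain draws each block with the correct law. The first $n$ letters thus form a coupling of $\PP^n_x$ and $\PP^n_y$. The last estimate holds conditionally at the start of each round, and the total duration is at most $n+n_J$. Hence $\phi(n)\leq\rho'(n+n_J)$, and $\rho\leq\rho'$. Letting $L\to\infty$ and then $\eta\to0$ gives $\rho\leq(1-\frac1{2B})\rho$. So $\rho=0$.

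\vskip 5pt\noindent
4) \emph{Conclusion.} Let $\pi$ and $\pi'$ be stationary. Since $W$ is convex, $W(\PP^n_\pi,\PP^n_{\pi'})\leq\phi(n)$. The mean numbers of occurrences of a word $w$ in $X_1\cdots X_n$ under the two measures then differ by at most $|w|\phi(n)=o(n)$. Hence $\pi=\pi'$. Likewise $W(\PP_x^n,\PP_\pi^n)\leq\phi(n)=o(n)$ for all $x$. The stationary process is thus very weak Bernoulli, and so it is isomorphic to a Bernoulli shift \citep{Or}. The statement on VLMC follows from \eqref{eq:compare} and Remark~\ref{rem:stat}.
\end{proof}

\section{Critical context trees}\label{sec:critical}

We now build one family of VLMC, on trees whose only infinite branch is $10^\infty$. Three choices of its parameters give the following theorem.

\begin{theo}\label{th:sharp}
In each of the following cases there is a non-null VLMC, whose only infinite branch is $10^\infty$, with two distinct ergodic stationary measures $\pi^\pm$ and the stated properties.

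\vskip 3pt
(i) Given $\eps\in(0,1/d)$: the VLMC is $\eps$-non-null and $\sum_{j<n}\pi^\pm(\ell>j)\sim c_\eps\log n$.

\vskip 3pt
(ii) Given $\omega(n)\to\infty$: one has $\sum_{j<n}\pi^\pm(\ell>j)=o(\omega(n))$.

\vskip 3pt
(iii) For $d=2$: the kernel is continuous and $\sum_{|w|<n}\pi^\pm(\cL w)\,v(w)^2\sim2\log n$.
\end{theo}

\subsection{Definition}

The chain has levels $k=2,3,\dots$. Level $k$ acts only just after a rare word, its marker. It reads its own earlier letters backwards until one sign leads by a prescribed margin, and repeats that sign with some noise. From time to time a long run of zeros interrupts the reading, and the sign is then taken from level $k+1$.

The parameters are integers $a_k\geq2$ with $a_{k+1}\geq a_k+2$, and reals $\eps_k\in(0,1/d)$. Put
\[
u_k=10^{a_k}1,\qquad\mu_k=1-d\eps_k,\qquad r_k=\log\frac{1-(d-1)\eps_k}{\eps_k},\qquad A_k=a_{k+1}.
\]
The word $u_k$ is the \emph{marker} of level $k$. The \emph{margin} $m_k$ is the least positive integer such that
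\begin{equation}\label{eq:margin}
m_kr_k\geq(A_k-a_k)\log d+45\log A_k .
\end{equation}
We assume throughout that
\begin{equation}\label{eq:hyp}
m_k\leq\mu_ka_k^2\qquad\text{for all large }k .
\end{equation}
Four lengths are attached to level $k$:
\[
b_k=A_k+\lceil18\log_dA_k\rceil,\qquad N_k=A_k^8\,d^{a_k},\qquad N_k'=A_k^8\,d^{A_k},\qquad T_k=A_k^{21}d^{A_k}.
\]
They satisfy $N_k\leq N_k'\leq T_k\leq T_{k+1}/4$. The exponents are not optimised.

\begin{defi}[score and vote]
The \emph{score} $S_k(w)$ of a finite word $w$ is the number of occurrences of $u_k1$ in $w$ minus the number of occurrences of $u_k0$. For $x\in\cL$, let $w_k(x)$ be the shortest suffix $w$ of $x$ satisfying one of the conditions below. The \emph{vote} $V_k(x)\in\{-1,+1\}$ is given by the first condition that $w_k(x)$ satisfies.

\vskip 3pt
(a) $|S_k(w)|=m_k$. The vote is the sign of $S_k(w)$.

(b) $w$ begins with $0^{b_k}$. The vote is the sign of $S_{k+1}(w')$, where $w'$ is the suffix of $x$ of length $N_k'$. The sign of $0$ is taken to be $+1$.

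(c) $|w|=N_k$. The vote is $+1$.
\end{defi}

Adding a letter on the left changes the score by at most one. Every suffix shorter than $w_k(x)$ therefore has $|S_k|<m_k$, and so has $w_k(x)$ in cases (b) and (c).

The kernel is defined as follows. If $x$ ends with no marker, $g(\cdot|x)$ is uniform. If $x$ ends with $u_k$, the \emph{favoured} letter is $1$ when $V_k(x)=+1$ and $0$ when $V_k(x)=-1$. It has probability $1-(d-1)\eps_k$, and each other letter has probability $\eps_k$.

This is a VLMC. Start from the tree whose internal nodes are the finite prefixes of $10^\infty$, with the uniform law on all contexts. At the leaf $\overline{u_k}=u_k$, graft the tree whose leaves are the mirror images of the suffixes read by the vote for $x\in\cL u_k$. These suffixes are $w_k(x)$ in cases (a) and (c), and $w'$ in case (b). Their lengths lie between $|u_k|$ and $N_k'$, so the grafted tree is finite and $10^\infty$ remains the only infinite branch.

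We shall also use two \emph{truncations} at each level $K$. In them, the vote of level $K$ is replaced by the constant $+1$, or by the constant $-1$, and the letters following the markers $u_k$, $k>K$, are uniform. A truncation is a non-null Markov chain of finite order.

\subsection{Markers and noise}

Everything in this subsection holds for the VLMC with any initial law. It also holds for its truncations, as far as levels up to $K$ are concerned, with the same bounds.

A time $t$ is a \emph{$k$-site} if $U_{t-1}$ ends with $u_k$. The \emph{noise} $\xi_t$ at such a time is $+1$ if $X_t$ is the favoured letter, $-1$ if $X_t$ is the other letter of $\{0,1\}$, and $0$ otherwise. For an interval $I$ of times, let $Z_k(I)$ be the sum of the $\xi_t$ over the $k$-sites $t$ with $[t-a_k-2,t]\subset I$. If the votes $V_k(U_{t-1})$ at these sites all equal $+1$, the word written on $I$ has score $Z_k(I)$. If they all equal $-1$, it has score $-Z_k(I)$.

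\begin{lem}\label{lem:markers}
(i) Prescribe the letters at finitely many positive times. If $j$ of them immediately follow a prescribed $0$, the prescription has probability at most $d^{-j}$.

(ii) For every $a\geq1$ and every past, the next $a+5$ letters contain $10^a1$ with probability at least $d^{-a-3}$.
\end{lem}

\begin{proof}
A letter is uniform unless it is preceded by $001$. This gives (i). It also shows that one of the next two times is not a site; let $t$ be the first such time. Ask that $X_t=1$, leave $X_{t+1}$ free, and ask that the following letters be $10^a1$. None of these $a+3$ prescribed letters is at a site, which gives (ii).
\end{proof}

Under a stationary measure, (i) shows that a given time is a $k$-site with probability at most $d^{-a_k}$. Two distinct given times are both $k$-sites with probability at most $d^{-2a_k}$.

By (ii) there are infinitely many $k$-sites. Whether $t$ is one of them is known at time $t-1$. So the noises at the successive $k$-sites from a given time on are independent, identically distributed, and independent of the earlier letters. Their partial sums $\zeta_0=0,\zeta_1,\dots$ form the \emph{noise walk}. Its steps $+1$ and $-1$ have probabilities $1-(d-1)\eps_k$ and $\eps_k$, so its drift is $\mu_k$. It reaches $-j$ with probability $e^{-jr_k}$. Once it has reached an integer, it spends a mean total time $1/\mu_k$ there. Since $e^{r_k}-1=\mu_k/\eps_k$,
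\begin{equation}\label{eq:green}
\EE\,\#\{i\geq0:\zeta_i<m_k\}=\frac{m_k}{\mu_k}+\frac{\eps_k}{\mu_k^2}.
\end{equation}

\begin{lem}\label{lem:rare}
Let $k$ be large and write $A=A_k$. Under any stationary measure:

(i) if $j\in\{k,k+1\}$ and $I$ has length $A^8d^{a_j}$, then $Z_j(I)\leq m_j$ with probability at most $e^{-A^2/10}$;

(ii) an interval of length $T_k$ contains no occurrence of $0^{b_k}$ with probability at most $e^{-A}$;

(iii) an interval of length $2T_k$ has a subinterval $I$ with $Z_k(I)\leq-m_k$ with probability at most $2A^{-24}$.
\end{lem}

\begin{proof}
(i) The interval contains at least $A^7d^{a_j}/2$ disjoint windows of length $a_j+6$. By Lemma~\ref{lem:markers}(ii), the number of terms in $Z_j(I)$ dominates a binomial variable of mean at least $A^7/(2d^3)$. By Chernoff's bound it is smaller than $A^6$ with probability at most $e^{-A^6}$.

By \eqref{eq:hyp}, $\mu_j\geq A^{-2}$, and $m_j\leq\mu_ji/2$ for all $i\geq A^6$. By Hoeffding's inequality, the probability that the noise walk of level $j$ has $\zeta_i\leq m_j$ for some $i\geq A^6$ is at most
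\[
\sum_{i\geq A^6}e^{-i/(8A^4)}\leq16A^4e^{-A^2/8}.
\]
Adding the two bounds gives (i).

(ii) There are at least $T_k/(2A)$ disjoint windows of length $b_k+5$. Each contains $0^{b_k}$ with conditional probability at least $d^{-b_k-3}\geq d^{-A-4}A^{-18}$. The probability that none does is at most $\exp(-A^2/(2d^4))$.

(iii) The noise walk started at one of the $k$-sites of the interval must reach $-m_k$. This has probability at most $2T_kd^{-a_k}e^{-m_kr_k}$, and \eqref{eq:margin} applies.
\end{proof}

\subsection{Two stationary measures}

Let $E_k^+$ be the event that $V_k(U_s)=-1$ for some $s\in[-T_k,0]$. Let $E_k^-$ be the event that $V_k(U_s)=+1$ for some such $s$. Both depend on finitely many letters of $U_0$.

\begin{pro}\label{pro:two}
The VLMC has ergodic stationary measures $\pi^+$ and $\pi^-$ such that
\begin{equation}\label{eq:phase}
\pi^+(E_k^+)\leq A_k^{-20}\quad\text{and}\quad\pi^-(E_k^-)\leq A_k^{-20}\qquad\text{for all large }k .
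\end{equation}
They are distinct, since $E_k^+\cup E_k^-=\cL$.
\end{pro}

\begin{proof}
1) \emph{Truncated chains.} Work under the stationary measure $\pi_K$ of the truncation in which the vote of level $K$ is $+1$. For this chain $E_K^+$ is empty. Let $k<K$ be large. We claim that $E_k^+$ does not occur if the following four conditions hold.
\begin{enumerate}
\item The event $E_{k+1}^+$ does not occur.
\item The interval $(-2T_k,-T_k]$ contains an occurrence of $0^{b_k}$. Call $s_0$ the time at which it ends.
\item $Z_k(I)>-m_k$ for every interval $I\subset(-2T_k,0]$.
\item $Z_k((s-N_k,s])>m_k$ and $Z_{k+1}((s-N_k',s])>0$ for every $s\in(-2T_k,0]$.
\end{enumerate}
We show by induction on $s\in[s_0,0]$ that $V_k(U_s)=+1$. By rule (b), the word $w=w_k(U_s)$ occupies an interval $I$ that does not begin before the run of zeros in condition~2. Every marker in $w$ therefore begins after $s_0$. By the induction hypothesis, $S_k(w)=Z_k(I)$.

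In case (a), the vote is $+1$ by condition~3. Case (c) would give $|I|=N_k$ and $Z_k(I)<m_k$, which condition~4 excludes. In case (b), note that $2T_k+N_k'\leq T_{k+1}$. By condition~1, the score $S_{k+1}$ of the last $N_k'$ letters is $Z_{k+1}((s-N_k',s])$. It is positive by condition~4, so the vote is again $+1$. This proves the claim.

By Lemma~\ref{lem:rare}, one of conditions 2, 3 and 4 fails with probability at most
\[
e^{-A_k}+2A_k^{-24}+4T_ke^{-A_k^2/10}\leq3A_k^{-24}.
\]
The $A_j$ are distinct integers. Summing from level $k$ to level $K-1$ gives $\pi_K(E_k^+)\leq A_k^{-22}$ for all large $k$ and all $K>k$.

\vskip 5pt\noindent
2) \emph{Passing to the limit.} Let $\pi$ be a limit point of $(\pi_K)$. Each relation \eqref{eq:stat} is satisfied by $\pi_K$ for $K$ large, hence by $\pi$. Lemma~\ref{lem:markers}(i) gives $\pi(\cL0^j1)\leq d^{-j}$, so $\pi(\ell=\infty)=0$. By Remark~\ref{rem:stat}, $\pi$ is stationary.

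The bounds of the first step pass to the limit, so $\sum_kA_k^{20}\pi(E_k^+)<\infty$. This series then converges for almost every ergodic component of $\pi$. Take one of them for $\pi^+$.

The argument never used the default votes, in case (c) or for a zero score. It therefore applies with the signs reversed and gives $\pi^-$.
\end{proof}

\subsection{Length of the contexts}

From now on, $\pi$ is either of the measures $\pi^\pm$. The share of level $k$ in the mean context length is
\[
L_k=\int_{\cL u_k}\ell\,d\pi<\infty .
\]

\begin{pro}\label{pro:length}
For all large $k$,
\[
L_k\leq\frac{m_k}{\mu_k}+\frac{\eps_k}{\mu_k^2}+3 .
\]
\end{pro}

\begin{proof}
On $\cL u_k$ we have $\ell=|w_k|$, except in case (b), where $\ell=N_k'$. In that case the last $N_k$ letters contain a run $0^{b_k}$, which is disjoint from the final marker. By Lemma~\ref{lem:markers}(i), case (b) contributes at most
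\[
N_k'\cdot N_k\,d^{1-b_k}d^{-a_k}\leq dA_k^{-2}.
\]
Next, by stationarity,
\[
\int_{\cL u_k}|w_k|\,d\pi=\sum_{0\leq n<N_k}\PP_\pi\big(U_n\in\cL u_k,\ |w_k(U_n)|>n\big)\leq\EE_\pi Y,
\]
where $Y$ is the number of $k$-sites $t\in[1,N_k]$ such that $|S_k(X_1\cdots X_{t-1})|<m_k$.

Let $E$ be the event that $V_k(U_s)$ is not constant for $s\in[0,N_k]$. By \eqref{eq:phase} and stationarity, $\PP_\pi(E)\leq A_k^{-20}$. The number of $k$-sites in $[1,N_k]$ has second moment at most $A_k^8+A_k^{16}$. By the Cauchy--Schwarz inequality, $\EE_\pi[Y\mathbf 1_E]\leq2A_k^{-2}$.

At most two $k$-sites lie in $[1,a_k+2]$. Call the later ones $t_0<t_1<\cdots$, and let $\zeta$ be their noise walk. Outside $E$ we have $|S_k(X_1\cdots X_{t_i-1})|=|\zeta_i|$ whenever $t_i\leq N_k$. So $Y\leq2+\#\{i\geq0:\zeta_i<m_k\}$ outside $E$, and \eqref{eq:green} concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
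The sum $\sum_{j<n}\pi(\ell>j)$ is the sum of $\pi(\cL w)$ over the words $w$ with $|w|<n$ and $\overline w\in\cI$. Those that end with no marker are the empty word and the words $0^j1$. They contribute at most $1+\sum_{j\geq0}d^{-j}\leq3$. Those that end with $u_k$ contribute at most $\min(L_k,nd^{-a_k})$. For large $n$, let $k(n)$ be the largest $k$ with $d^{a_k}\leq n$. The levels above $k(n)$ contribute at most $2$. Hence
\begin{equation}\label{eq:total}
\sum_{j<n}\pi(\ell>j)\leq5+\sum_{k\leq k(n)}L_k .
\end{equation}

(i) Take $a_k=k^2$ and $\eps_k=\eps$. Then $\mu_kr_k=D_\eps$ and $m_kr_k\sim2k\log d$, so \eqref{eq:hyp} holds. By Proposition~\ref{pro:length}, $L_k\leq(c_\eps+o(1))\,2k\log d$. Since $k(n)^2\log d\sim\log n$, the right side of \eqref{eq:total} is at most $(c_\eps+o(1))\log n$. The matching lower bound follows from Theorem~\ref{th:main}, because $\pi^+\neq\pi^-$.

(ii) Choose the $a_k$ so large that $\omega(n)\geq k^2$ whenever $n\geq d^{a_k}$. Then choose $\eps_k\leq1/(2d)$ so small that $m_k=1$. Now $\mu_k\geq1/2$, so \eqref{eq:hyp} holds and $L_k\leq6$ for large $k$. The right side of \eqref{eq:total} is $O(k(n))=o(\omega(n))$.

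(iii) Take $d=2$, $a_k=k^2$ and $\mu_k=1/k$. Since $\eps_k\to1/2$, the kernel is continuous and strongly non-null. We have $r_k\sim2\mu_k$ and $m_kr_k\sim2k\log2$. So $m_k=O(k^2)$, and \eqref{eq:hyp} holds. The local variation $v(w)$ is bounded, vanishes unless $\overline w\in\cI$, and is at most $r_k$ if $w$ ends with $u_k$. As in \eqref{eq:total},
\[
\sum_{|w|<n}\pi(\cL w)v(w)^2\leq O(1)+\sum_{k\leq k(n)}r_k^2L_k .
\]
By Proposition~\ref{pro:length}, $r_k^2L_k\leq(2+o(1))\,2k\log2$. The right side is thus at most $(2+o(1))\log n$. The lower bound follows from Theorem~\ref{th:main} and \eqref{eq:compare}.
\end{proof}

Part (i) of Theorem~\ref{th:sharp} completes the proof of the theorem stated in the introduction. Part (ii) shows that Corollary~\ref{cor:as}(i) cannot be improved for general non-null chains.

\section{Particular cases}\label{sec:cases}

\subsection{Stable and totally non-stable trees}

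\citet{CCPP} call $\cT$ \emph{stabilizable} if the tree formed by all factors of its nodes has at most countably many infinite branches. Some word $w$ is then a factor of no node. For a non-null VLMC, $X_1X_2\cdots$ begins with $\overline w$ with positive probability, and there is no recall afterwards. So Corollary~\ref{cor:as}(i) gives back their result that such a VLMC has at most one stationary measure.

They call $\cT$ \emph{totally non-stable} if no nonempty set of infinite branches is invariant under deletion of the first letter. They conjecture that a non-null VLMC on such a tree has a unique stationary measure. The trees of Theorem~\ref{th:sharp} are totally non-stable. The conjecture thus fails, even for a continuous positive kernel.

\subsection{Moment conditions}

\begin{cor}
Let $f$ be a positive non-increasing function on the nonnegative integers. The following are equivalent.

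(i) Every strongly non-null VLMC having a stationary measure $\pi$ with $\sum_nf(n)\,\pi(\ell>n)<\infty$ has no other stationary measure.

(ii) $\sum_nf(n)/(n+1)=\infty$.
\end{cor}

\begin{proof}
If uniqueness fails, Theorem~\ref{th:main} shows that the partial sums of $\pi(\ell>n)$ are at least a positive multiple of those of $1/(n+1)$. In Theorem~\ref{th:sharp}(i) they are at most a multiple of them. By summation by parts, both comparisons survive multiplication of the terms by $f(n)$.
\end{proof}

For example, integrability of $\ell/\log(2+\ell)$ forces uniqueness for a strongly non-null VLMC. Integrability of $\ell/\log^{1+\eta}(2+\ell)$ does not, for any $\eta>0$.

\subsection{General \texorpdfstring{$g$}{g}-functions}

The next statement says exactly how far square summability of the variations can be relaxed in the mean. It combines Theorem~\ref{th:main}, inequality \eqref{eq:compare} and Theorem~\ref{th:sharp}(iii).

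\begin{cor}
Let $\pi$ be a stationary measure of a strongly non-null kernel, continuous or not. If
\[
\liminf_{n\to\infty}\ \frac1{\log n}\sum_{|w|<n}\pi(\cL w)\,v(w)^2<2,
\]
then $\pi$ is the only stationary measure, and it is Bernoulli. Uniqueness can fail when the limit equals $2$, even for a continuous kernel on two letters.
\end{cor}

\begin{rem}
Put $v_n=\max_{|w|=n}v(w)$. For a continuous positive kernel, \citet{BCJO} prove uniqueness when $\limsup_n\sqrt n\,v_n<2$, and note that their method does not give the Bernoulli property. Theorem~\ref{th:main} gives it. Take $\nu(\alpha|w)$ proportional to the geometric mean of $\inf_xg(\alpha|xw)$ and $\sup_xg(\alpha|xw)$. For each $y$, the function $\log(\nu(\cdot|w)/g(\cdot|yw))$ takes its values in an interval of length $v(w)$. By \eqref{eq:hoeff}, $\Delta_n\leq\frac12\log n+O(1)$, so \eqref{eq:crit} holds.
\end{rem}

\section{More about the threshold}\label{sec:open}

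The threshold is exact among conditions on the growth of $\int\min(\ell,n)\,d\pi$ on the scale $\log n$. It is not a necessary condition for a given chain to have a unique stationary measure, since long contexts may carry no information about the phase.

The contexts of Section~\ref{sec:critical} are organised around a sparse sequence of scales. We have shown that their tail is $c_\eps/n$ on logarithmic average, not for each $n$. The bound $\pi(\ell>n)\leq c/n$ for all large $n$ gives uniqueness when $c<c_\eps$. We have not proved that this pointwise bound is compatible with several stationary measures for every $c>c_\eps$, and we leave this as a question. Our results also do not determine the critical constant for the uniform variations $v_n$, asked for by \citet{BCJO}.

\end{document}
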